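\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rema}[prop]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\wdeg}{wdeg}

\title[Local type of exponential Gauss-Manin systems]{Irregularity and local analytic type of exponential Gauss-Manin systems in any number of variables}
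\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For two polynomials $f,g$ in two variables, C.~Roucairol expressed the irregularity of $f_+(\cO e^g)$ as an intersection number. We give an explicit formula of this kind in every dimension and every cohomological degree. We then determine the whole local analytic type of these systems, including the formal monodromy and the Stokes filtration, from the map $(f,g)$, with no genericity assumption. When regular coefficients are allowed, we characterize the analytic types which occur: they are those which are invariant under a full rotation of the exponential factors. Finally, we find the exact maximum of the total irregularity for polynomials of given degrees.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{}
Let $U$ be a smooth connected quasi-projective variety of dimension $n$ over $\C$, and let $f,g$ be regular functions on $U$, with $f$ non constant. The exponential Gauss-Manin systems are the holonomic $\cD_\C$-modules
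$$\cN^k=\mathcal H^kf_+(\cO_Ue^g).$$
Their local systems were described by F.~Maaref \cite{Ma}, and by M.~Hien and C.~Roucairol \cite{HR}. Their singularities may be irregular. When $U=\C^2$ and $f,g$ are algebraically independent, the main theorem of \cite{Ro1} gives the irregularity number at $c\in\PP^1$:
\begin{equation}\label{source}
\Irr_c\cN^0=I_{(c,\infty)}(\Delta_1+\Delta_2,\PP^1\times\{\infty\}).
\end{equation}
Here the cycles $\Delta_1$ and $\Delta_2$ come from the critical locus and from the boundary of a compactification of $(f,g)$.

In \cite{Ro2,Ro3}, Roucairol allows any dimension and regular holonomic coefficients. She computes the non zero exponential factors and their multiplicities from the characteristic cycles of the cohomology modules of the direct image by $(f,g)$. She obtains the characteristic polynomial of the corresponding formal monodromies under an assumption, denoted there by $(\ast)$: the difference of two distinct unbounded branches of the singular support never tends to $0$. She also shows that every formal type occurs after a ramification. The Stokes filtration was studied by C.~Sabbah \cite{Sa2} and by H.~Heizinger \cite{He} in particular cases. In \cite{He}, the branches are unramified, the unbounded ones have distinct leading terms, and the bounded ones have distinct limits.

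\subsection{}
We begin with the extension of \eqref{source}. Let $\KK=\C(t)$ and let $U_\KK$ be the generic fibre of $f$. Choose a smooth variety $X$ over $\KK$ containing $U_\KK$ as the complement of a simple normal crossing divisor $D$, such that $g$ extends to a projective morphism $G:X\to\mathbb A^1_\KK$. Set
$$J^k=\mathbb H^{k+n-1}\big(X,(\Omega^\bullet_{X/\KK}(\log D),\,dG\wedge)\big).$$
We shall see that $J^k$ has finite dimension over $\KK$. Let $\delta_k(t,y)$ be the characteristic polynomial of multiplication by $G$ on $J^k$, rescaled to be primitive in $\C[t][y]$. Let $\Delta^{(k)}$ be the closure of its divisor in $\PP^1\times\PP^1$.

\begin{theorem}\label{T1}
The cycle $\Delta^{(k)}$ does not depend on $X$. For all $k$ and all $c\in\PP^1$,
$$\Irr_c\cN^k=I_{(c,\infty)}(\Delta^{(k)},\PP^1\times\{\infty\}).$$
More precisely, the exponential factors of $\cN^k$ at $c$, counted with multiplicity and including the factor $0$, are the polar parts at $c$ of the roots $y(t)$ of $\delta_k$.
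\end{theorem}

Our main result replaces these numerical invariants by the complete analytic type. Let $\cM$ be any regular holonomic algebraic $\cD_U$-module, with solution complex $\Sol\cM$; thus $\Sol\cO_U=\C_U$. Fix $k$ and $c$. For $Z\subset\C$ locally closed, set
$$H_t(Z)=H_c^{n-1-k}\big(f^{-1}(t)\cap g^{-1}(Z),\Sol\cM\big).$$
Let $A$ be the set of exponential factors at $c$ of all the cohomology modules of $f_+(\cM e^g)$. For $R>0$, let $B$ be the square $\{-R\le\re y<R,\ |\im y|\le R\}$.

\begin{theorem}\label{T2}
Let $L$ be the local system of solutions of $\mathcal H^kf_+(\cM e^g)$ near $c$. For $R$ big enough, and on a small enough punctured disc around $c$, we have $L_t=H_t(\{\re y\ge a\})$ for $a\ll0$, and the following holds for all $\alpha\in A$.
\begin{enumerate}
\item On a ray which is not a Stokes direction of $A$, and for $t$ close enough to $c$, the Stokes filtration is
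$$L_{\le\alpha}=\ker\big(L_t\to H_t(\{\re y\ge\re\alpha(t)+R\})\big).$$
\item The local system $\gr_\alpha L$ of formal solutions with exponential factor $\alpha$ is isomorphic to the local system $t\mapsto H_t(\alpha(t)+B)$.
\end{enumerate}
\end{theorem}

The first point determines the germ of meromorphic connection at $c$ up to analytic isomorphism. The second gives the formal monodromy with its Jordan blocks, also for $\alpha=0$. The product formula of \cite{Ro3} does not remain true without $(\ast)$ (Remark \ref{star}).

We can also say exactly which analytic types occur. Let $\DD$ be a disc with coordinate $z$, let $p:\DD\times\PP^1\to\DD$ be the projection, and let $y$ be the coordinate on $\C\subset\PP^1$. For a regular holonomic analytic $\cD_{\DD\times\PP^1}$-module $\cP$, set
$$N(\cP)=p_+(\cP e^y)[1/z].$$
All the germs of Theorem \ref{T2} have this form. A Stokes structure can be deformed by multiplying all its exponential factors by $e^{i\varphi}$. We call it \emph{periodic} if it comes back to itself after a full turn (Definition \ref{stokes}).

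\begin{theorem}\label{T3}
A germ of meromorphic connection is isomorphic to $N(\cP)$ for some regular holonomic $\cP$ if and only if its Stokes structure is periodic.
\end{theorem}

In particular, every formal type occurs without any ramification, whereas some analytic types of rank two do not occur (Remark \ref{nonper}).

Lastly, let $U=\C^n$, $\deg f\le d_1$ and $\deg g\le d_2$, with $d_1,d_2\ge1$. With the convention $0^0=1$, set
$$h_j=\sum_{a+b=j}(d_1-1)^a(d_2-1)^b,\qquad
\nu(\cN)=\sum_{c\in\C}\Irr_c\cN+\sum_\lambda\max\Big(\lambda,\frac{d_2}{d_1}\Big),$$
where $\lambda$ runs through the slopes of $\cN$ at infinity, with multiplicity. Thus $\nu(\cN)$ is at least the total irregularity of $\cN$. The generic rank of $\cN^k$ is zero unless $1-n\le k\le0$.

\begin{theorem}\label{T4}
For all such polynomials $f$ and $g$:
\begin{enumerate}
\item $\nu(\cN^{-i})\le d_2h_{n-1-i}$ for $0\le i\le n-1$;
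\item $\sum_{i\ge0}(d_2-1)^i\,\nu(\cN^{-i})\le d_2h_{n-1}$;
\item if $(d_1,d_2)\neq(1,1)$, then $\sum_k\sum_{c\in\PP^1}\Irr_c\cN^k\le d_2h_{n-1}$.
\end{enumerate}
Each of these bounds is attained, for all $n$, $d_1$, $d_2$ and $i$.
\end{theorem}

The exception in (3) is necessary, as $f=g=x_1$ shows for $n\ge2$.

\subsection{}
After some reminders (paragraph \ref{prel}), we compute the Stokes structure of $N(\cP)$ (paragraph \ref{proj}). We use the Riemann-Hilbert correspondence of A.~D'Agnolo and M.~Kashiwara \cite{DK1}. For the Fourier transform in one variable, \cite{Mal} and \cite{DHMS} cut the plane along half-lines issuing from the singular points. Here the singular points move, and those with the same polar part may braid around each other. We enclose each such group in a single half-strip, which avoids any resolution of singularities. Theorem \ref{T2} follows (paragraph \ref{topo}).

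Theorem \ref{T1} is proved in paragraph \ref{geom}. For the non zero factors, what it adds to \cite{Ro3} is the explicit polynomial $\delta_k$. We obtain it from the strictness theorem of M.~Saito, following Sabbah's approach to the Barannikov-Kontsevich theorem \cite{Sa1}.

The construction which proves Theorem \ref{T3} (paragraph \ref{conv}) is inspired by the description, by constructible sheaves, of Stokes structures with exponential factors $a/z$ \cite[\S2.3]{KKP}. Theorem \ref{T3} concerns arbitrary regular coefficients; we do not characterize the smaller class obtained with $\cM=\cO_U$.

Theorem \ref{T4} (paragraph \ref{deg}) rests on a weighted version of Bernstein's multiplicity. We treat the individual degrees by a weak Lefschetz argument, as D.~Wan and D.~Zhang do in their asymptotically optimal bounds for Betti numbers of exponential sums \cite{WZ}.

\section{Stokes structures and enhanced solutions}\label{prel}

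\subsection{Stokes structures}
A \emph{polar part} is an element of $z^{-1/r}\C[z^{-1/r}]$ for some $r\geq1$. Let $A$ be a finite set of polar parts, stable under monodromy. We view it as a local system of sets on the circle of directions $\theta=\arg z$. If $\beta-\alpha\ne0$ has leading term $az^{-q}$, we write $\beta<\alpha$ at the point $(\theta,\varphi)$ of the torus $S^1\times S^1$ when
$$\re\big(ae^{i(\varphi-q\theta)}\big)<0.$$
A point is \emph{generic} if this order is total there. We identify the circle of directions with $\{\varphi=0\}$. Its non generic points are the Stokes directions.

\begin{defi}\label{stokes}
A \emph{Stokes structure} on the circle, or on the torus, is a local system $L$ with gradings $L=\bigoplus_{\alpha\in A}V_\alpha$ on the sets of an open cover, subject to the following condition. On an overlap, the component $V_\alpha\to V'_\beta$ of the identity is zero at every point where we do not have $\beta\le\alpha$. Two such data are identified if they define the same subspaces $L_{\le\alpha}=\bigoplus_{\beta\le\alpha}V_\beta$. A Stokes structure on the circle is \emph{periodic} if it extends to the torus.
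\end{defi}

The local gradings are called splittings. The diagonal components $V_\alpha\to V'_\alpha$ glue the $V_\alpha$ into a local system $\gr_\alpha L$, on the covering where $\alpha$ is single valued. At a Stokes direction, $L_{\le\alpha}$ is the intersection of its values on the two sides. So the generic directions determine the structure.

By the theorem of Deligne and Malgrange \cite[Ch.~IV]{Mal}, germs of meromorphic connections are classified by the Stokes structures of their solutions. Here $L_{\le\alpha}$ consists of the solutions $u$ such that $e^{-\alpha}u$ has moderate growth. The formal type is given by the $\gr_\alpha L$, and the irregularity is the sum of the pole orders of the exponential factors.

\subsection{Enhanced solutions}
We recall what we need from \cite[\S\S4.7, 9.1, 9.4, 9.8]{DK1} and \cite{DK2}. Let $Y$ be a complex manifold and $s$ the coordinate on $\R$. We consider complexes of sheaves $K$ on $Y\times\R$ which are unchanged by convolution with $\C_{\{s\ge0\}}$. Such a $K$ defines an enhanced ind-sheaf $K^E$. The morphisms $K^E\to K'^E$ form the inductive limit, for $b\to+\infty$, of the spaces of morphisms from $K$ to the translate of $K'$ by $b$. Since there is no morphism between complexes with disjoint supports, we have:

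\begin{itemize}
\item[(E1)] If $K$ is the extension by zero of a complex on $\Sigma\times\R$, with $\Sigma$ open, which is supported in a strip $\{|s+\psi|\le R\}$, with $\psi$ continuous on $\Sigma$, then $K^E=0$.
\end{itemize}

The enhanced solution functor $\Sol^E$ has the following properties.

\begin{itemize}
\item[(E2)] If $\cP$ is regular holonomic and $\gamma$ is meromorphic, then $\Sol^E(\cP e^\gamma)=(\Sol\cP\otimes\C_{\{s+\re\gamma\ge0\}})^E$, extended by zero across the poles. Localization along a divisor corresponds to extension by zero from its complement. The functor $\Sol^E[\dim]$ commutes with projective direct images. The functor $\cF\mapsto(\cF\boxtimes\C_{\{s\ge0\}})^E$ is fully faithful.
\item[(E3)] For an open sector $\Sigma$, set $\EE^\alpha_\Sigma=(\C_{\{z\in\Sigma,\ s+\re\alpha(z)\ge0\}})^E$. Then $\mathrm{Hom}(\EE^\alpha_\Sigma,\EE^\beta_\Sigma)$ is $\C$ if $\re(\beta-\alpha)$ is bounded above on $\Sigma$, and is $0$ otherwise. If $\cN$ is a meromorphic connection, a Hukuhara-Turrittin splitting $L=\bigoplus L_\alpha$ of its solutions induces, on a small sector, an isomorphism $\Sol^E(\cN)_\Sigma\simeq\bigoplus L_\alpha\otimes\EE^\alpha_\Sigma$.
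\end{itemize}

\begin{lemm}\label{split}
Let $\cN$ be a meromorphic connection. For any isomorphism $\Sol^E(\cN)_\Sigma\simeq\bigoplus V_\alpha\otimes\EE^\alpha_\Sigma$, the induced grading $L=\bigoplus V_\alpha$ is a splitting of the Stokes structure of $\cN$ at each direction interior to $\Sigma$.
\end{lemm}

\begin{proof}
Shrink $\Sigma$ around this direction and compare with the isomorphism of (E3). By the computation of $\mathrm{Hom}$ in (E3), the comparison map and its inverse are both triangular. Hence $\bigoplus_{\beta\le\alpha}V_\beta=\bigoplus_{\beta\le\alpha}L_\beta$ for every polar part $\alpha$.
\end{proof}

\section{Direct image by a projection}\label{proj}

\subsection{Notations}
Let $\cP$ be regular holonomic on $\DD\times\PP^1$, and let $\cF$ be the restriction of $\Sol\cP$ to $\DD^*\times\C$. After shrinking $\DD$, the singular support of $\cP$ in $\DD^*\times\C$ is an unramified covering of $\DD^*$, and $\cF$ has locally constant cohomology on it and on its complement. Its sheets are the graphs of convergent Puiseux series $y_i(z)$, which we call the \emph{roots}. Let $m_i$ be the multiplicity of the corresponding conormal variety in the characteristic cycle. For $z\in\DD^*$, the complex $\cF_z[1]$ on $\C$ is perverse, and its space of vanishing cycles at $y_i(z)$ has dimension $m_i$.

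Let $\alpha_i$ be the polar part of $y_i$, and let $A$ be a finite set of polar parts, stable under monodromy and containing the $\alpha_i$. Choose $R$ with $|y_i-\alpha_i|<R$ on $\DD^*$. Let $Q$ be the closure of $B$, and $Q^+=Q\setminus B$ its right edge. Shrinking $\DD$ again, we may assume that the squares $\alpha(z)+Q$, $\alpha\in A$, are pairwise disjoint.

For a perverse sheaf on a closed disc with singular points in the interior, the cohomology relative to a boundary arc is the direct sum of the vanishing cycles, placed in degree $0$. Hence $R\Gamma_c(\alpha(z)+B,\cF_z)$ is concentrated in degree $1$. Since the roots stay distinct and away from the boundary, the spaces
$$V_{\alpha,z}=H^1_c(\alpha(z)+B,\cF_z)$$
form a local system $V_\alpha$, of rank $\sum_{\alpha_i=\alpha}m_i$.

Let $\tilde p:\DD^*\times\C\times\R\to\DD^*\times\R$ be the projection. By (E2),
\begin{equation}\label{K}
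\Sol^E N(\cP)=K^E,\qquad K=R\tilde p_!\big(\cF\otimes\C_{\{s+\re y\ge0\}}\big)[1].
\end{equation}
The stalk of $K$ at $(z,s)$ is $R\Gamma_c(\{\re y\ge-s\},\cF_z)[1]$. Formula \eqref{K} also holds for a bounded complex with regular holonomic cohomology.

\subsection{A decomposition lemma}
Fix a direction $\theta_0$. Choose $u\in\C$ with $\re u>0$ which is not a real multiple of any $ae^{-iq\theta_0}$, where $az^{-q}$ runs through the leading terms of the non zero differences of elements of $A$. Set
$$\ell'=Q^++u\R_{\ge0},\qquad \ell=Q\cup\ell',\qquad \ell_\alpha=\alpha(z)+\ell.$$
The function $\im(y/u)$ is bounded on $\ell$, while $|\im((\alpha-\beta)/u)|\to\infty$ near the direction $\theta_0$ for $\alpha\ne\beta$. So the $\ell_\alpha$ are pairwise disjoint when $z$ lies in a small open sector $\Sigma$ around $\theta_0$.

\begin{lemm}\label{dec}
Let $z\in\Sigma$, $a\in\R$, and $|\varphi|<\pi/2$ with $\re(e^{i\varphi}u)>0$. Let $H$ be the half-plane $\{\re(e^{i\varphi}y)\ge a\}$. Restriction gives an isomorphism
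$$R\Gamma_c(H,\cF_z)\simeq\bigoplus_{\alpha\in A}R\Gamma_c(H\cap\ell_\alpha,\cF_z).$$
The summand of index $\alpha$ is zero if $H\cap\ell_\alpha$ contains no root. It is $V_{\alpha,z}[-1]$ if $\ell_\alpha\subset H$.
\end{lemm}

\begin{proof}
Call a set $Z$ acyclic if $R\Gamma_c(Z,\C)=0$. A closed half-plane is acyclic, and so is an unbounded closed convex set which contains no line. Thus $H$ and $H\cap(\alpha(z)+\ell')$ are acyclic. The maximum of $\re(e^{i\varphi}y)$ on $Q$ is reached on $Q^+$. So the compact convex sets $H\cap(\alpha(z)+Q)$ and $H\cap(\alpha(z)+Q^+)$ are both empty or both non empty. It follows that $H\cap\ell_\alpha$ is contractible, and acyclic by Mayer-Vietoris. This proves the vanishing of a summand with no root.

It also follows that $H\setminus\bigcup\ell_\alpha$ is acyclic. The components of $\C\setminus\bigcup\ell_\alpha$ are simply connected, because the complement of this set in $\PP^1$ is connected. They contain no root, so the cohomology sheaves of $\cF_z$ are constant on them. Therefore $R\Gamma_c(H\setminus\bigcup\ell_\alpha,\cF_z)=0$, which gives the isomorphism.

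Finally, $\alpha(z)+B$ is open in $\ell_\alpha$, and its complement $\alpha(z)+\ell'$ is convex, acyclic and contains no root. This gives the last assertion.
\end{proof}

\subsection{The Stokes structure of $N(\cP)$}

\begin{prop}\label{main}
The complex $N(\cP)$ is a meromorphic connection placed in degree $0$. Its local system of solutions is $L_z=H^1_c(\{\re y\ge a\},\cF_z)$, $a\ll0$. Moreover:
\begin{enumerate}
\item the grading $L=\bigoplus V_\alpha$ on $\Sigma$ given by Lemma \ref{dec} is a splitting;
\item for $z$ small enough on a generic ray, $L_{\le\alpha}$ is the kernel of the restriction $L_z\to H^1_c(\{\re y\ge\re\alpha(z)+R\},\cF_z)$;
\item $\gr_\alpha L\simeq V_\alpha$ as local systems.
\end{enumerate}
\end{prop}

\begin{proof}
Locally on $\DD^*$ the roots are bounded. So $K$ vanishes for $s\ll0$. For $s\gg0$, it is the inverse image of a local system with the stated fibres, since we are again taking the cohomology of a disc relative to a boundary arc. By (E1) and (E2), this local system is $\Sol N(\cP)$ on $\DD^*$. As $N(\cP)$ is localized at $0$, it is a meromorphic connection in degree $0$.

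(1) By Lemma \ref{dec} with $\varphi=0$, we have $K\simeq\bigoplus K_\alpha$ over $\Sigma$, where
$$K_\alpha=R\tilde p_!\big(\cF\otimes\C_{\{y\in\ell_\alpha,\ s+\re y\ge0\}}\big)[1].$$
The same lemma shows that $K_\alpha$ vanishes for $s+\re\alpha\le-R$, and that its restriction to the closed set $\{s+\re\alpha\ge R\}$ is the inverse image of $V_\alpha$. Thus the cone of the restriction morphism
$$K_\alpha\to V_\alpha\otimes\C_{\{s+\re\alpha\ge R\}}$$
is supported in $\{|s+\re\alpha|\le R\}$. By (E1), $K_\alpha^E\simeq V_\alpha\otimes\EE^\alpha_\Sigma$. We conclude by Lemma \ref{split}.

(2) For $z$ small on a generic ray, $|\re(\beta-\alpha)(z)|>2R$ whenever $\beta\neq\alpha$. By Lemma \ref{dec}, the restriction in question is then the projection onto $\bigoplus_{\beta>\alpha}V_\beta$.

(3) By (1), we have an isomorphism $\gr_\alpha L\simeq V_\alpha$ on each sector. We must check that it does not depend on $u$. It is enough to do so at one point $z$ as in (2). Let $Z=\{a\le\re y<\re\alpha(z)+R\}$, with $a\ll0$. By (2), $L_{\le\alpha}$ is the image of $H^1_c(Z,\cF_z)$ in $L_z$. Since $Z\cap\ell_\alpha=\alpha(z)+B$, the composite map
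$$H^1_c(Z,\cF_z)\to L_z\to V_{\alpha,z}$$
is the restriction to the closed subset $\alpha(z)+B$ of $Z$. It does not depend on $u$.
\end{proof}

\section{Topological description of the local type of $f_+(\cM e^g)$}\label{topo}

Set $\cP^j=\mathcal H^j(f,g)_+\cM$. These modules on $\C^2$ are regular holonomic. We extend them to $\PP^1\times\PP^1$ by direct image, and we consider the associated analytic modules on $\DD\times\PP^1$, where $\DD$ is a small disc around $c$.

\begin{proof}[Proof of Theorem \ref{T2}]
The projection formula gives $f_+(\cM e^g)=p_+(((f,g)_+\cM)e^y)$. The direct image by the projective map $p$ commutes with analytification. By Proposition \ref{main}, each $N(\cP^j)$ lies in degree $0$. So the spectral sequence degenerates, and
\begin{equation}\label{reduc}
\big(\mathcal H^kf_+(\cM e^g)\big)[1/z]\simeq N(\cP^k)\quad\text{near }c.
\end{equation}
In particular, $A$ is the set of polar parts of the roots of all the $\cP^j$. We choose $R$ and $\DD$ suitable for all of them.

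Let $\cF^j=\Sol\cP^j$. As $\cM$ is regular, $\Sol((f,g)_+\cM)[2]=R(f,g)_!\Sol\cM[n]$. Hence, for $t\in\DD^*$,
$$\cF^j_t[1]={}^p\mathcal H^{-j}\big(Rg_!(\Sol\cM|_{f^{-1}(t)})[n-1]\big).$$
For each set $Z$ appearing in the theorem, $R\Gamma_c(Z,\cF^j_t)$ is concentrated in degree $1$ for all $j$, by paragraph \ref{proj}. The perverse spectral sequence therefore gives $H^1_c(Z,\cF^k_t)=H_t(Z)$, compatibly with restrictions. The theorem now follows from Proposition \ref{main}.
\end{proof}

\begin{rema}\label{star}
Under $(\ast)$, it is shown in \cite{Ro3} that the characteristic polynomial of the formal monodromy is the product of those of the vanishing cycles along the branches with polar part $\alpha$. This fails in general. Take $f=x_1$, $g=x_1+x_1^2x_2^3-3x_2$ and $c=\infty$. The roots are $t\pm2/t$, with common polar part $\alpha=t$. Along each of them the vanishing cycles form a local system of rank one defined over $\mathbb Z$, so its monodromy is $\pm1$. On the other hand, $\{x_2\mid t^2x_2^3-3x_2\in B\}$ is a closed disc with three boundary arcs removed. These arcs are located near the three values of $(R/t^2)^{1/3}$, so the monodromy permutes them cyclically. By Theorem \ref{T2}, the formal monodromy has eigenvalues $e^{\pm2i\pi/3}$.
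\end{rema}

\section{The irregularity as an intersection number}\label{geom}

In this paragraph $\cM=\cO_U$.

\begin{lemm}\label{cc}
The space $J^k$ has finite dimension over $\KK$. Let $q\in\C[t,y]$ be irreducible, with $q\notin\C[t]$. The exponent of $q$ in $\delta_k$ is the multiplicity of the conormal variety of $\{q=0\}$ in the characteristic cycle of $\cP^k$.
\end{lemm}

\begin{proof}
Spread out $(X,D,G)$ over a dense open set $S\subset\C$. Since $G$ is projective, the $J^k$ come from finitely generated $\cO(S)[y]$-modules, on which $y$ acts by $G$. After shrinking $S$, generic freeness shows that these modules are free over $\cO(S)$, and hence commute with restriction to $t\in S$. We may also assume that the lines $\{t\}\times\C$ are non characteristic for all the $\cP^j$. By base change, the restriction of $\cP^k$ to such a line is then $\cP^k_t=\mathcal H^kG_+\cO_{X_t}(*D_t)$. It is thus enough to prove that the $\C[y]$-module $J^k_t$ has finite length, and that its length at $y_0$ is the multiplicity of $T^*_{y_0}\C$ in the characteristic cycle of $\cP_t^k$.

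The right module $\omega_{X_t}(*D_t)$, with its Hodge filtration, underlies a mixed Hodge module. It has the filtered resolution $\Omega^{n-1+\bullet}_{X_t}(\log D_t)\otimes\cD_{X_t}$ \cite[Prop.~3.1]{MP}. Its filtered direct image by the projective morphism $G$ is strict \cite[Th.~2.14]{Sai}, so cohomology commutes with taking the associated graded module. We obtain a good filtration on $\cP^k_t$ such that
$$\gr\cP^k_t=\mathbb H^{k+n-1}\big(X_t,(\Omega^\bullet_{X_t}(\log D_t)[\eta],\ \eta\,dG\wedge)\big)$$
as $\C[y,\eta]$-modules, where $\pm\eta$ is the symbol of $\partial_y$.

These modules are graded and $\eta$ has degree one. So $\eta-1$ is injective on them, and the long exact sequence gives $\gr\cP^k_t/(\eta-1)=J^k_t$. Using the grading once more, we find $(\gr\cP^k_t)[\eta^{-1}]\simeq J^k_t[\eta,\eta^{-1}]$. In $\{\eta\ne0\}$, the characteristic variety is a finite union of fibres $T^*_{y_0}\C$. The assertion follows.
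\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Lemma \ref{cc} shows that $\Delta^{(k)}$ does not depend on $X$, and that the roots of $\delta_k$ are the roots $y_i$ of $\cP^k$, with multiplicities $m_i$. By \eqref{reduc} and Proposition \ref{main}, their polar parts are the exponential factors of $\cN^k$. Near $(c,\infty)$, the cycle $\Delta^{(k)}$ has equation $\prod(1/y-1/y_i)^{m_i}$, the product being taken over the unbounded roots. Its intersection number with $\{1/y=0\}$ is therefore the sum of the pole orders of the roots, with multiplicity. This sum is $\Irr_c\cN^k$.
\end{proof}

\begin{rema}
Let $n=2$, with $f$ and $g$ algebraically independent. Then $dG:\cO_X\to\Omega^1_{X/\KK}(\log D)$ is injective, and its cokernel is an invertible sheaf on the finite scheme $\mathrm{div}(dG)+D$. Thus $\Delta^{(0)}=\Delta_1+\Delta_2$ near $(c,\infty)$, and we recover \eqref{source}.
\end{rema}

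\begin{rema}
On $\C^2$, only the critical points of $(f,g)$ contribute at a point $c\in\C$ \cite{Ro1}. This is no longer true on $\C^3$. For $f=x_1$ and $g=x_2+(x_1x_2-1)^2x_3$, the map $(f,g)$ is a submersion. For $t\ne0$, its fibre over $(t,y)$ has Euler characteristic $1$ if $ty=1$, and $0$ otherwise. Hence $ty-1$ divides some $\delta_k$, and this $\cN^k$ is irregular at $0$.
\end{rema}

\section{The analytic types which occur}\label{conv}

Theorem \ref{T3} is the conjunction of the two following lemmas.

\begin{lemm}
The Stokes structure of $N(\cP)$ is periodic.
\end{lemm}

\begin{proof}
On $\DD^*\times S^1$, consider the direct image sheaf $\cL$ with stalks
$$\cL_{z,\varphi}=H^1_c(\{\re(e^{i\varphi}y)\ge a\},\cF_z),\qquad a\ll0.$$
It is a local system, for the same reason as $L$, and we view it on the torus. Given $(\theta_0,\varphi_0)$, apply Lemma \ref{dec} in the coordinate $e^{i\varphi_0}y$. This gives a grading $\cL=\bigoplus V_\alpha$ near $(\theta_0,\varphi_0)$.

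Let $(\theta,\varphi)$ be a generic point of this neighbourhood, and let $z$ be small, of argument $\theta$. The square $Q$ lies in $\{|y|<2R\}$. So Lemma \ref{dec} shows that $\bigoplus_{\beta\le\alpha}V_\beta$ is the kernel of the restriction to the half-plane $\{\re(e^{i\varphi}(y-\alpha(z)))\ge2R\}$. This kernel does not depend on the grading. Hence, on an overlap, the component $V_\alpha\to V'_\beta$ vanishes at the generic points where $\beta>\alpha$. This component is locally constant, and every point where we do not have $\beta\le\alpha$ is a limit of such points. We have thus defined a Stokes structure on the torus. By Proposition \ref{main}, it extends that of $N(\cP)$.
\end{proof}

\begin{lemm}
A germ $\cN$ of meromorphic connection with periodic Stokes structure is isomorphic to some $N(\cP)$.
\end{lemm}

\begin{proof}
Let $\cL$ be an extension of the Stokes structure to the torus. We use finitely many splittings, each defined near the closure of its open set. By compactness, we may shrink $\DD$ so that the following holds: if a transition component $V_\alpha\to V'_\beta$ is non zero at $(\arg z,\varphi)$, then $\re(e^{i\varphi}\beta(z))\le\re(e^{i\varphi}\alpha(z))$. We may also assume that the values $\alpha(z)$, $\alpha\in A$, are distinct.

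Pull $\cL$ back to $\DD^*\times S^1\times\C$. By the choice of $\DD$, the subsheaves $\bigoplus V_\alpha\otimes\C_{\{\re(e^{i\varphi}(\alpha(z)-y))<0\}}$ agree on the overlaps. The quotient sheaf $\cQ$ is locally of the form
$$\cQ\simeq\bigoplus_\alpha V_\alpha\otimes\C_{\{\re(e^{i\varphi}(\alpha(z)-y))\ge0\}}.$$
Let $\pi$ be the projection which forgets $\varphi$, and set $\cF=R\pi_*\cQ$.

\smallskip
$\bullet$ We first show that $\cF$ is constructible. Let $C\subset\DD^*\times\C$ be the union of the graphs of the $\alpha\in A$. Outside $C$, each hypersurface $\re(e^{i\varphi}(\alpha(z)-y))=0$ is smooth and transverse to the fibres of $\pi$. So the microsupport of $\cQ$ contains no non zero covector which vanishes on these fibres. As $\pi$ is proper, $\cF$ has locally constant cohomology outside $C$ \cite[Prop.~5.4.4 and 5.4.5]{KS}. The same argument applies after restriction to the graph of $\beta\in A$, where the summand of index $\beta$ is locally constant. The stalks have finite dimension, and the closure of $C$ in $\DD\times\PP^1$ is analytic. Hence the extension of $\cF$ by zero is $\C$-constructible. It is therefore the solution complex of a bounded complex $\cP^\bullet$ with regular holonomic cohomology.

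\smallskip
$\bullet$ We now compute the complex $K$ of \eqref{K}. It is the direct image with proper support of $\cQ\otimes\C_{\{s+\re y\ge0\}}[1]$ along $y$ and $\varphi$. We integrate along $y$ first. For $\varphi\neq0$, the set
$$\{y\mid\re y\ge-s,\ \re(e^{i\varphi}y)\le\re(e^{i\varphi}\alpha(z))\}$$
is a closed convex angle or a closed half-plane, so it is acyclic. The result is thus supported on $\{\varphi=0\}$. There, $\cQ$ does not depend on $\im y$, and integration along $\im y$ cancels the shift $[1]$. We are left with the cohomology of the segments $-s\le\re y\le\re\alpha(z)$, which is computed by restriction to $\re y=-s$. Therefore
$$K\simeq\cQ|_{\varphi=0,\ y=-s}.$$
For $s\gg0$ this sheaf is the local system of solutions of $\cN$. On a sector, the given splittings identify it with $\bigoplus V_\alpha\otimes\C_{\{s+\re\alpha\ge0\}}$.

\smallskip
$\bullet$ It follows that $N(\cP^\bullet)$ is a meromorphic connection in degree $0$. By Lemma \ref{split}, it has the same Stokes structure as $\cN$, so it is isomorphic to $\cN$. Finally, each $N(\mathcal H^j\cP^\bullet)$ lies in degree $0$ by Proposition \ref{main}. Hence $\cN\simeq N(\mathcal H^0\cP^\bullet)$.
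\end{proof}

\begin{rema}\label{nonper}
A Stokes structure with trivial Stokes matrices is periodic: pull back the graded local system to the torus. So every formal meromorphic connection is the formalization of some $N(\cP)$.

Now consider a periodic structure of rank two with exponential factors $\pm z^{-2}$. On the universal covering of the torus, each band $|2\theta-\varphi-j\pi|<\pi/2$ determines a line $\Lambda_j$ of subdominant solutions. The monodromy in $\varphi$, or its inverse, sends each $\Lambda_j$ to $\Lambda_{j+2}$. The $j$-th Stokes multiplier is zero if and only if $\Lambda_{j-1}=\Lambda_{j+1}$. Thus opposite multipliers vanish together. A connection for which exactly one of the four multipliers is non zero is therefore not of the form $N(\cP)$.
\end{rema}

\section{When $f$ and $g$ are polynomials of bounded degree}\label{deg}

\subsection{Weighted multiplicities}
Give positive rational weights to the $2m$ generators of the Weyl algebra $W$ in $m$ variables. Let $W_N$ be the span of the monomials of weight at most $N$. The associated graded ring is a weighted polynomial ring. If $M$ is holonomic and generated by a finite dimensional subspace $M_0$, set
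$$\mu(M)=\lim_{N\to\infty}m!\,N^{-m}\dim W_NM_0.$$
As for the Bernstein filtration \cite[Ch.~1]{Bj}, the Hilbert-Serre theorem shows that this limit exists, does not depend on $M_0$, and is additive in exact sequences. The same holds for finitely generated modules of dimension at most $m$ over a weighted polynomial ring.

\begin{lemm}\label{kercoker}
Let $x$ be one of the variables, of weight $a$, and let $\partial=\partial_x$ have weight $b$. The kernel and the cokernel of $\partial$ on $M$, which are holonomic in the $m-1$ other variables, satisfy
$$\frac{\mu(\ker\partial)}{a}+\frac{\mu(M/\partial M)}{b}\le\mu(M).$$
\end{lemm}

\begin{proof}
By the snake lemma, the left hand side is subadditive in exact sequences. So we may assume that $M$ is simple.

If $\ker\partial\ne0$, every element of $M$ is killed by a power of $\partial$, since such elements form a submodule. By Kashiwara's lemma, $M=\bigoplus_{j\geq0}x^j\ker\partial$. Then $\partial$ is surjective and $\mu(M)=\mu(\ker\partial)/a$.

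If $\ker\partial=0$, choose $M_0$ so that its image generates $M/\partial M$, and let $\gamma(N)=\dim W_NM_0$. Since $\partial W_{N-b}M_0\subset W_NM_0$, the step $N$ of the filtration of $M/\partial M$ has dimension at most $\gamma(N)-\gamma(N-b)$. Summing over $N,N-b,N-2b,\dots$ gives $\mu(M/\partial M)/b\le\mu(M)$.
\end{proof}

\subsection{The degree of the discriminants}
Let $\varepsilon>0$, $w=d_2-1+\varepsilon$ and $b>w$ be rational. We use the following weights:
$$\begin{array}{c|c|c|c|c|c}
x_i&\partial_{x_i}&t&\partial_t&y&\partial_y\\\hline
1&w&d_1&b&d_2&\varepsilon
\end{array}$$
We denote by $\wdeg$ the weighted degree on $\C[t,y]$, and we set
$$h(w)=\sum_{i+j=n-1}(d_1-1)^iw^j.$$
Write $f_i$ and $g_i$ for the partial derivatives of $f$ and $g$. Let $M$ be the direct image of $\cO_{\C^n}$ by the graph embedding of $(f,g)$. It is the cyclic module defined by the relations $t-f$, $y-g$ and $\partial_{x_i}+f_i\partial_t+g_i\partial_y$.

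\begin{lemm}\label{upper}
We have $\ \varepsilon w^n\mu(M)\le h(w)+(d_1-1)^n/b$.
\end{lemm}

\begin{proof}
The automorphism $y\mapsto y-g$, $\partial_{x_i}\mapsto\partial_{x_i}+g_i\partial_y$ of the Weyl algebra preserves the filtration, and so does its inverse. We may therefore assume $g=0$. Then $M=M_f[\partial_y]$ and $\mu(M)=\mu(M_f)/\varepsilon$, where $M_f=\C[x,\partial_t]v$ is the module of the graph of $f$, with its canonical generator $v$.

For fixed $N$, the number $\dim W_Nv$ is the rank of a matrix whose entries are polynomials in the coefficients of $f$. So a bound for it which holds for all $f$ in a dense open set holds for every $f$. Let $\phi$ be the homogeneous part of degree $d_1$ of $f$. We may thus assume that its partial derivatives $\phi_i$ have no common zero outside the origin.

The operators $t-f$, $\partial_{x_i}+f_i\partial_t$ and $f_i\partial_{x_j}-f_j\partial_{x_i}$ kill $v$. Write $\xi_i$ and $\tau$ for the symbols of $\partial_{x_i}$ and $\partial_t$. As $b>w$, the module $\gr M_f$ is a quotient of
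$$\C[x,\xi,\tau]/(\tau\phi_i,\ \phi_i\xi_j-\phi_j\xi_i).$$
If $d_1=1$, this is a polynomial ring in $x$ and one variable of weight $w$. Its multiplicity is $1/w=h(w)/w^n$, as required.

Let $d_1\ge2$. The Hilbert function of this ring is at most the sum of those of
$$S_1=\C[x,\xi]/(\phi_i\xi_j-\phi_j\xi_i)\quad\text{and}\quad S_2=\tau\cdot\big(\C[x]/(\phi_1,\dots,\phi_n)\big)[\xi,\tau].$$
The $\phi_i$ form a regular sequence. So $\C[x]$ is free of rank $(d_1-1)^n$ over $\C[\phi_1,\dots,\phi_n]$, with generators whose degrees do not depend on $f$. In particular, these two Hilbert functions do not depend on $f$, and $\mu(S_2)=(d_1-1)^n/(bw^n)$.

The ring $S_1$ is free of rank $(d_1-1)^n$ over the coordinate ring of the $2\times n$ matrices of rank at most one. The piece of bidegree $(i,j)$ of the latter has dimension $\binom{i+j+n-1}{n-1}$. The sum of these numbers over $(d_1-1)i+wj\le N$ is equivalent to
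$$\frac{N^{n+1}}{(n+1)!}\cdot\frac{h(w)}{(d_1-1)^nw^n}.$$
Hence $\mu(S_1)=h(w)/w^n$, and the lemma follows.
\end{proof}

\begin{lemm}\label{lower}
We have $\ \wdeg\delta_k\le d_1d_2\,\varepsilon\,\mu(\cP^k)$.
\end{lemm}

\begin{proof}
Choose a finite dimensional generating subspace $P_0$ of $\cP^k$. Let $\bar P$ be the graded module for the order filtration generated by $P_0$. It is a module over $S=\C[t,y,\tau,\eta]$, where $\eta$ is the symbol of $\partial_y$. The graded space associated with $W_NP_0$ contains $S_{\le N}P_0$, so $\mu(\cP^k)\ge\mu(\bar P)$. By additivity, $\mu(\bar P)=\sum m_\Lambda\,\mu(\cO(\Lambda))$, where $\sum m_\Lambda\Lambda$ is the characteristic cycle.

Let $\Lambda$ be conormal to an irreducible curve $\{q=0\}$, with $q\notin\C[t]$. It projects dominantly onto $\{q=0\}\times\C_\eta$. So $\cO(\Lambda)$ contains $\C[t,y,\eta]/(q)$, whose multiplicity is $\wdeg q/(d_1d_2\varepsilon)$. We conclude by Lemma \ref{cc}.
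\end{proof}

\begin{prop}\label{wd}
We have $\ \sum_{i\ge0}(d_2-1)^i\wdeg\delta_{-i}\le d_1d_2h_{n-1}$.
\end{prop}

\begin{proof}
For a bounded complex $C^\bullet$ with holonomic cohomology, set $\|C^\bullet\|=\sum_iw^i\mu(H^{-i}C^\bullet)$. Consider its direct image along one variable $x_j$. The cohomology in degree $-i$ is an extension of the kernel of $\partial_{x_j}$ on $H^{-i+1}C^\bullet$ by its cokernel on $H^{-i}C^\bullet$. By Lemma \ref{kercoker}, this direct image multiplies $\|\cdot\|$ by at most $w$. After $n$ steps, we get
$$\sum_iw^i\mu(\cP^{-i})\le w^n\mu(M).$$
Lemmas \ref{upper} and \ref{lower} then give
$$\sum_iw^i\wdeg\delta_{-i}\le d_1d_2\Big(h(w)+\frac{(d_1-1)^n}{b}\Big).$$
It remains to let $b\to\infty$ and $\varepsilon\to0$.
\end{proof}

\subsection{The maximal irregularity}

\begin{proof}[Proof of Theorem \ref{T4}]
Write $\delta_k=a(t)\prod(y-y_j)$, repeating the multiple roots. As $\delta_k$ is primitive, Theorem \ref{T1} gives $\Irr_c\cN^k=\mathrm{ord}_c\,a$ for $c\in\C$. The weighted degree is additive on products of polynomials in $y$ whose coefficients are Puiseux series at $t=\infty$. Hence
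$$\wdeg\delta_k=d_1\deg a+\sum_j\max(d_2,\,d_1\deg y_j)=d_1\,\nu(\cN^k).$$
So (2) is Proposition \ref{wd}.

\smallskip
$\bullet$ Point (3) follows from (2) if $d_2\ge2$. Let $d_2=1$ and $d_1\ge2$. We may assume that $g$ is not constant, since otherwise the systems are regular. By Theorem \ref{T1}, the total irregularity of $\cN^k$ is $\deg_t\delta_k$. Let $\delta'_k(t,y)$ be the polynomial obtained by exchanging the roles of $(f,t)$ and $(g,y)$. By Lemma \ref{cc}, each irreducible factor of $\delta_k$ which involves $t$ has the same exponent in $\delta'_k$. Thus $d_1\deg_t\delta_k\le\wdeg\delta'_k$. Proposition \ref{wd}, applied to $(g,f)$, gives (3).

\smallskip
$\bullet$ Point (1) for $i=0$ is contained in (2). For $i\ge1$, let $\iota:\C^n\to\PP^n\times\C^2$ be the graph embedding of $(f,g)$. Let $\mathcal G=R\iota_*\C[n]$, which is perverse, and let $\rho$ be the projection onto $\C^2$. The de Rham complex of $\cP^k$ is ${}^p\mathcal H^kR\rho_*\mathcal G$.

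Let $H\subset\PP^n$ be a generic hyperplane. Then $H\times\C^2$ is transverse to a Whitney stratification adapted to the graph. So the restriction of $\mathcal G$ to it is $\mathcal G_H[1]$, where $\mathcal G_H$ is the analogous sheaf for $(f,g)|_{H\cap\C^n}$. The restriction of $\rho$ to the complement of $H\times\C^2$ is affine. By Artin's vanishing theorem \cite[\S4.1]{BBD}, the direct image with proper support of $\mathcal G$ from this complement lies in perverse degrees $\ge0$. Therefore the map
$${}^p\mathcal H^{-i}R\rho_*\mathcal G\to{}^p\mathcal H^{-i+1}R\rho_*\mathcal G_H$$
is injective for $i\ge1$. By Lemma \ref{cc} and induction, $\delta_{-i}$ divides the polynomial $\delta_0$ of the restriction of $(f,g)$ to a generic affine subspace of dimension $n-i$. This proves (1).

\smallskip
$\bullet$ We finally show that the bounds are attained. Choose $f$ and $g$ whose parts $\phi$ and $\psi$ of degrees $d_1$ and $d_2$ are non zero and define smooth transverse hypersurfaces of $\PP^{n-1}$. Let $x\neq0$ be a point where $d\phi\wedge d\psi=0$. Both differentials are non zero at $x$. By Euler's identity, $\phi(x)$ and $\psi(x)$ are both zero or both non zero, and transversality excludes the first case. Thus
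\begin{equation}\label{inf}
x\ne0,\quad d\phi\wedge d\psi(x)=0\quad\Longrightarrow\quad\phi(x)\psi(x)\ne0.
\end{equation}
We can take for $X$ the closure of the graph of $g|_{U_\KK}$ in $\PP^n\times\mathbb A^1$. By transversality, $X$ is smooth and its divisor at infinity $D$ is smooth over $\mathbb A^1_\KK$. So the zero scheme of the logarithmic form $dG$ lies in the affine variety $U_\KK$. It is proper, since $G$ has finitely many critical values, and hence it is finite. The Koszul complex then shows that $J^k=0$ for $k\neq0$, and that the roots of $\delta_0$ are the critical values of $g$ on $U_\KK$.

By \eqref{inf}, this finite scheme is the whole degeneracy locus of
$$(df,dg):\cO(1-d_1)\oplus\cO(1-d_2)\to\cO^n$$
on the projective closure of $U_\KK$. By the Thom-Porteous formula \cite[\S14.4]{Fu}, its length is $d_1h_{n-1}$. This is the rank of $\cN^0$. When $t\to\infty$, each critical point tends to infinity in a direction where $d\phi\wedge d\psi=0$. By \eqref{inf}, the critical value grows like $|t|^{d_2/d_1}$. So $\Irr_\infty\cN^0=d_2h_{n-1}$, which gives equality in (2) and (3), and in (1) for $i=0$.

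For $i\geq1$, take such polynomials in the first $n-i$ variables only. The $i$ remaining variables shift the direct image by $i$, which gives equality in (1).
\end{proof}

\end{document}
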